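\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\bC{{\mathbb C}}
\newcommand\bH{{\mathbb H}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bc{{\mathbf c}}
\newcommand\CA{{\mathcal A}}
\newcommand\CE{{\mathcal E}}
\newcommand\CG{{\mathcal G}}
\newcommand\CI{{\mathcal I}}
\newcommand\CO{{\mathcal O}}
\newcommand\wti[1]{{\widetilde {#1}}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\EP{\operatorname{EP}}
\newcommand\Perv{\operatorname{Perv}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ima{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
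\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Modules with the central character of a discrete series]{Hecke algebra modules with the central character of a discrete series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an irreducible module for a geometric graded affine Hecke algebra is elliptic, and has nonzero Dirac cohomology, whenever it has the central character of a discrete series. This follows from a Koszul duality which determines all extensions between such modules. We also calculate the Dirac index of the Arthur packets with these central characters, in every Lie type.
\end{abstract}

\maketitle

\section{Introduction}

For a real semisimple group, the Dirac operator is most effective on representations with the infinitesimal character of a discrete series. The unitary ones are the modules $A_{\mathfrak q}(\lambda)$, and their $(\fg,K)$-cohomology is known (\cite{VZ}, \cite{SR}). Adams and Johnson \cite{AJ} grouped them into Arthur packets. On the elliptic set, the stable character of such a packet agrees up to sign with that of the discrete series.

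Dirac cohomology for graded affine Hecke algebras was introduced in \cite{BCT}. The analogue of Vogan's conjecture proved there gives a condition on the central character which is necessary for nonzero cohomology. Barbasch and Ciubotaru \cite{BC} showed that the condition is sufficient for spherical modules, and for unitary modules in type $A$. Tempered modules are treated in \cite{CT} and \cite{CH}. These results depend on information about the $W$-types of the modules concerned.

\bigskip
In this paper, we show that at the central character of a discrete series no such information is needed. Let $\bH$ be the graded Hecke algebra attached by Lusztig to a cuspidal local system; this includes the algebras with equal parameters. Let $X$ and $Y$ be irreducible modules, unitary or not, with the central character of a given discrete series. We prove the following (Theorems \ref{t:koszul} and \ref{t:main}).
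\begin{enumerate}
\item $X$ is elliptic, and it has nonzero Dirac cohomology.
\item The degrees $i$ with $\Ext^i_\bH(X,Y)\neq0$ all have the same parity, and
\[
\dim\Ext^*_\bH(X,Y)=\sum_{\delta}\dim\Ext^*_\bH(\delta,X)\cdot\dim\Ext^*_\bH(\delta,Y),
\]
where $\delta$ runs over the discrete series.
\item The Yoneda algebra of these modules is Koszul. Its module category is a direct factor of the category of equivariant perverse sheaves on the variety of Langlands parameters.
\end{enumerate}
For a semisimple $p$-adic group, it follows that an irreducible representation with the cuspidal support of a square integrable representation is elliptic, provided its Hecke algebra has geometric parameters (Corollary \ref{c:padic}). The proviso holds for unipotent representations and for classical groups, and conjecturally always. In section \ref{sec:4}, we deduce that the microlocal Arthur packets with these central characters behave like Adams--Johnson packets.

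For the central character of the Steinberg representation, the extensions were computed by Dat \cite{D} and Orlik \cite{O}, and Cunningham and Steele \cite{CS} compared them with perverse sheaves. Extensions between tempered representations are determined in \cite{OS}, and those between modules of Arthur type for $gl(n)$ are studied in \cite{CZ}. Statement (3) is a $p$-adic counterpart of the duality proposed by Soergel \cite{Soe} for real groups. Its proof starts from the observation that, at these central characters, the moment map of the variety of parameters is flat. We then use the methods of \cite{BL} and \cite{BGS}.

\smallskip
We do not settle the conjecture raised in \cite{BC}, which in this setting would say that unitary modules with nonzero Dirac cohomology are of Arthur type. At our central characters, (1) shows that it is equivalent to all unitary modules being of Arthur type. This is known for split $Sp(2n)$ and $SO(2n+1)$ by \cite{AM}. For exceptional groups and general integral central characters, counterexamples to the latter statement have been announced by Ciubotaru; see \cite{Lo}.

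\section{Dirac cohomology and perverse sheaves}\label{sec:2}

This section fixes the notation and collects the known results that we use.

\subsection{Geometric graded Hecke algebras}
Let $G$ be a simply connected complex semisimple group with Lie algebra $\fg$. A cuspidal datum $\bc=(L,\mathcal C,\mathcal L)$ consists of a Levi subgroup $L$, a nilpotent $L$-orbit $\mathcal C$, and an irreducible cuspidal local system $\mathcal L$ on $\mathcal C$. We take cuspidal data up to conjugacy. Let $V$ be the real span of the characters of $Z(L)^0$, and $V^\vee$ its dual. By \cite{L1}, $W=N_G(L)/L$ is the Weyl group of a reduced root system spanning $V$, and $\bc$ determines positive parameters $k_\alpha$.

\begin{definition}[\cite{L1}]
The graded Hecke algebra $\bH=\bH_\bc$ is $S(V_\bC)\otimes\bC[W]$, with both factors as subalgebras, and with the cross relations
\[
\omega\cdot s_\alpha-s_\alpha\cdot s_\alpha(\omega)=k_\alpha(\omega,\alpha^\vee),\qquad \alpha\text{ simple},\ \omega\in V.
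\]
\end{definition}

When $L$ is a torus, $k_\alpha=1$ and $\bH$ is the algebra of \cite{BC}. When $L=G$, we have $\bH=\bC$, and its irreducible module counts as a discrete series. We omit this last case from statements about the Dirac operator.

The center of $\bH$ is $S(V_\bC)^W$, so a central character is an orbit $W\nu\subset V^\vee_\bC$. Let $h_{\mathcal C}$ be the middle element of a Lie triple for $\mathcal C$. The $G$-conjugacy class of $\nu+\frac12h_{\mathcal C}$ is called the infinitesimal character. It determines $W\nu$ (\cite{L2}).

\subsection{Dirac cohomology}
Fix a $W$-invariant inner product on $V$, with Clifford algebra $C(V)$ and pin cover $\wti W$. Let $S=S^+\oplus S^-$ be the sum of the two half-spin modules if $\dim V$ is even, and of the two spin modules if $\dim V$ is odd. For an orthonormal basis $\{\omega_i\}$ of $V$, the Dirac element is
\[
\sum_i\Big(\omega_i-\frac12\sum_{\beta>0}k_\beta(\omega_i,\beta^\vee)s_\beta\Big)\otimes\omega_i\in\bH\otimes C(V).
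\]
For an $\bH$-module $X$, it gives an operator $D$ on $X\otimes S$. The Dirac cohomology is $H^D(X)=\ker D/(\ker D\cap\Ima D)$.

\begin{theorem}[\cite{BCT}]\label{t:dirac}
To every genuine $\wti W$-type $\wti\sigma$ is attached a real number $c(\wti\sigma)$ with the following property. If $X$ has central character $W\nu$, then $D^2$ acts by $c(\wti\sigma)-\langle\nu,\nu\rangle$ on the $\wti\sigma$-isotypic component of $X\otimes S$. If $X$ is unitary, the eigenvalues of $D^2$ are nonnegative.
\end{theorem}

\subsection{The Euler--Poincar\'e pairing}
For finite dimensional $\bH$-modules, set $\EP(X,Y)=\sum_i(-1)^i\dim\Ext^i_\bH(X,Y)$. The sum is finite, and by \cite{Re}, \cite{Ch},
\begin{equation}\label{e:EP}
\EP(X,Y)=\frac1{|W|}\sum_{w\in W}\tr(w,X)\tr(w,Y)\,{\det}_V(1-w).
\end{equation}
An element $w$ is elliptic if $\det_V(1-w)\neq0$. A module $X$ is elliptic if its $W$-character is nonzero on some elliptic element, or equivalently, if $\EP(X,X)\ne0$. A module induced from a proper parabolic subalgebra is never elliptic.

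The Dirac index is $I(X)=X\otimes(S^+-S^-)$. It is a virtual representation of $\wti W$ if $\dim V$ is odd, and of the even subgroup of $\wti W$ otherwise.

\begin{theorem}[\cite{CT}, \cite{COT}]\label{t:index}
We have $\langle I(X),I(Y)\rangle=2\EP(X,Y)$. If $X$ is irreducible and $I(X)\neq0$, then $H^D(X)\ne0$.
\end{theorem}

\subsection{The geometric classification}\label{s:geom}
Fix a Lie triple $(e,h,f)$ in $\fg$, and let $\fg_k$, $k\in\frac12\bZ$, be the $k$-eigenspace of $\ad(\frac12h)$. Set
\[
H=Z_G(h),\qquad \fh=\fg_0,\qquad N=\fg_1,\qquad n=\dim N.
\]
The group $H$ is connected and reductive, and it has finitely many orbits on $N$. We identify $N^*$ with $\fg_{-1}$ by an invariant form on $\fg$. The moment map becomes
\[
\mu:\ T^*N=\fg_1\times\fg_{-1}\longrightarrow\fh,\qquad \mu(x,y)=[x,y].
\]
Its zero set is the union of the conormal bundles of the orbits, and so has dimension $n$.

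Let $D_H(N)$ be the bounded constructible equivariant derived category, and $\Perv_H(N)$ its subcategory of perverse sheaves. Write $\Hom^i(P,P')$ for the morphisms from $P$ to $P'[i]$ in $D_H(N)$. Let $P_a$, $a\in\CI$, be the simple objects of $\Perv_H(N)$, and let $d_a$ be the dimension of the support of $P_a$. The graded algebra
\[
\CA=\bigoplus_{i\geq0}\CA_i,\qquad \CA_i=\bigoplus_{a,b\in\CI}\Hom^i(P_a,P_b),
\]
is finite over $H^*(BH)$, and $\CA_0$ is spanned by orthogonal idempotents $1_a$.

The orbit $\CO=H\cdot e$ is open in $N$. Its stabilizer is the reductive group $Z_G(e,h,f)$, whose component group we denote by $A$. Each $\phi\in\widehat A$ defines a local system $\CE_\phi$ on $\CO$, and in this way $\widehat A\subset\CI$. Since $\CO$ is affine, the extension by zero along $j:\CO\to N$ preserves perversity. Thus we can define
\begin{equation}\label{e:na}
n_a(\phi)=[\,j_!\CE_\phi[n]:P_a\,]\in\bZ_{\ge0}.
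\end{equation}

\begin{theorem}[Lusztig, \cite{L2,L3,L4,L6}; see also \cite{So3}]\label{t:lusztig}
There is a partition $\CI=\bigsqcup_\bc\CI_\bc$, indexed by the cuspidal data, with the following properties.
\begin{enumerate}
\item[(a)] $\Hom^*(P_a,P_b)=0$ when $a$ and $b$ lie in different parts. Thus $\CA=\bigoplus\CA_\bc$.
\item[(b)] $\CI_\bc$ is nonempty exactly when $\frac12h$ is an infinitesimal character for $\bH_\bc$. The completion of $\bH_\bc$ at the corresponding central character is then Morita equivalent to the completion of $\CA_\bc$ with respect to its grading. In particular, $\CI_\bc$ parameterizes the irreducible $\bH_\bc$-modules $X_a$ with infinitesimal character $\frac12h$.
\item[(c)] The cohomology sheaf $\mathcal H^i(P_a)$ vanishes unless $i\equiv d_a\pmod 2$.
\item[(d)] $X_a$ is tempered if and only if $a\in\widehat A$. It is a discrete series if and only if, in addition, $e$ is distinguished. Every discrete series arises in this way from some Lie triple.
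\end{enumerate}
\end{theorem}

We have composed Lusztig's parameterization with the Iwahori--Matsumoto involution, so that (d) holds as stated. The cited papers use $H\times\bC^\times$ and an additional central variable $\mathbf r$. A one parameter subgroup complementary to $H$ acts trivially on $N$, and omitting it corresponds to specializing $\mathbf r$.

We write $\delta_\phi$ for $X_\phi$, $\phi\in\widehat A$. We regard all the $X_a$ as modules for $\bigoplus_\bc\bH_\bc$, and $\Ext_\bH$ refers to this algebra. Completion does not change the extensions between finite dimensional modules. So (b) gives an isomorphism of graded algebras, compatible with the idempotents,
\begin{equation}\label{e:extA}
\bigoplus_{a,b}\Ext^*_\bH(X_a,X_b)\cong\Ext^*_\CA(\CA_0,\CA_0).
\end{equation}

\section{Nonzero Dirac cohomology for distinguished orbits}\label{sec:3}

In this section $e$ is distinguished. Then $Z_G(e,h,f)=A$ is finite, and therefore
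\begin{equation}\label{e:dim}
\dim H=\dim N=n.\tag{$*$}
\end{equation}

\subsection{Projective perverse sheaves}
The argument for the next result follows \cite{BL}. The modules $Q_U$ that appear in it are also used in \cite{LW}.

\begin{proposition}\label{p:proj}
The category $\Perv_H(N)$ has enough projectives, and the natural map
\[
\Ext^i_{\Perv_H(N)}(P,P')\longrightarrow\Hom^i(P,P')
\]
is bijective for all $P$, $P'$ and $i$.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the Weyl algebra of $N$. Since there are finitely many orbits, every finitely generated $H$-equivariant $\mathcal D$-module is regular holonomic \cite[Theorem 11.6.1]{HTT}. So the Riemann--Hilbert correspondence identifies these modules with the objects of $\Perv_H(N)$, and we may compute $\Hom^i$ in the equivariant derived category of $\mathcal D$-modules.

Let $U$ be a finite dimensional representation of $H$. By \cite[\S\S1--2]{BL}, the object of this derived category induced from $U$ is the Chevalley--Eilenberg complex
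\[
K_U=\mathcal D\otimes{\textstyle\bigwedge^{\bullet}}\fh\otimes U,
\]
placed in degrees $\le0$. That is, for an equivariant $\mathcal D$-module $M$, we have $\Hom^i(K_U,M)=\Ext^i_H(U,M)$. Since $H$ is reductive,
\begin{equation}\label{e:corep}
\Hom^0(K_U,M)=\Hom_H(U,M),\qquad \Hom^i(K_U,M)=0\quad(i\neq0).
\end{equation}

Filter $K_U$ by the order of differential operators, with $\bigwedge^i\fh$ in filtration degree $i$. The associated graded complex is the tensor product of $U$ with the Koszul complex of the components of $\mu$. By (\ref{e:dim}), these are $n$ functions on an affine space of dimension $2n$, and their zero set has dimension $n$. Hence the Koszul complex has cohomology only in degree zero, and so does $K_U$.

Thus $K_U$ is isomorphic to the module $Q_U=\mathcal D\otimes_{U(\fh)}U$. By (\ref{e:corep}), $Q_U$ is projective and $\Hom^i(Q_U,M)=0$ for $i>0$. Every finitely generated equivariant module is a quotient of some $Q_U$. The $\delta$-functor $\Hom^*(-,P')$ is therefore effaceable, so it is the derived functor of $\Hom(-,P')$.
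\end{proof}

\subsection{Weights and parity}
Fix an isomorphism $\bC\cong\overline{\mathbb Q}_\ell$. There are finitely many orbits and irreducible equivariant local systems, and the latter have finite monodromy. The comparison theorems of \cite[\S6.1]{BBD} therefore identify $D_H(N)$, with its perverse $t$-structure, with the corresponding category over $\overline{\mathbb F}_q$ for a finite field of large characteristic.

Enlarge $q$ so that all orbits have rational points and all these local systems are Frobenius stable. Frobenius gives a $t$-exact autoequivalence $F$. Choose isomorphisms $FP_a\cong P_a$ for which each $P_a$ is pure of weight $0$. Then $F$ acts on $\CA$.

\begin{lemma}\label{l:pure}
The eigenvalues of $F$ on $\Hom^i(P_a,P_b)$ have absolute value $q^{i/2}$. This space is zero unless $i\equiv d_a+d_b\pmod2$.
\end{lemma}

\begin{proof}
Let $\iota:C\to N$ be an orbit and $x\in C$. Complete $x$ to a Lie triple $(x,h_x,f_x)$ with $h_x\in\fg_0$ and $f_x\in\fg_{-1}$. The slice $x+N^{f_x}$ is transverse to $C$. The one parameter subgroup of $H$ generated by $h-h_x$ fixes $x$ and has positive weights on $N^{f_x}$.

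It follows that the stalk of $P_a$ at $x$ equals the cohomology of the slice with coefficients in $P_a$. The first has weights $\leq0$ and the second has weights $\ge0$, so the stalks of $\iota^*P_a$ are pure of weight $0$. By duality, so are those of $\iota^!P_b$. By Theorem \ref{t:lusztig}(c), these stalks lie in degrees congruent modulo $2$ to $d_a$ and $d_b$, respectively.

Set $Z=Z_H(x)$. There is a spectral sequence converging to $\Hom^*(\iota^*P_a,\iota^!P_b)$, with second page
\[
\Big(H^*(BZ^0)\otimes\Hom_\bC\big(H^*(\iota^*P_a)_x,\,H^*(\iota^!P_b)_x\big)\Big)^{Z/Z^0}.
\]
The ring $H^*(BZ^0)$ is pure and concentrated in even degrees. So both assertions hold for $\Hom^i(\iota^*P_a,\iota^!P_b)$. The long exact sequences of the stratification by orbits give them for $\Hom^i(P_a,P_b)$.
\end{proof}

By parity, the spectral sequences in this proof degenerate and the connecting maps vanish. So the dimensions of the $\Hom^i(P_a,P_b)$ can be read from the stalks, for which there is an algorithm in \cite{L6}.

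\subsection{Koszul duality}
Let $Q_a$ be the projective cover of $P_a$, and set $Q=\bigoplus Q_a$ and $B=\End(Q)^{\mathsf{op}}$. The algebra $B$ is finite dimensional, and $\Hom(Q,-)$ identifies $\Perv_H(N)$ with the category of finite dimensional $B$-modules.

\begin{theorem}\label{t:koszul}
The algebra $B$ has a Koszul grading, and $\CA$ is its Koszul dual. There is an isomorphism of graded algebras
\[
B\cong\bigoplus_{a,b}\Ext^*_\bH(X_a,X_b),
\]
and $\dim\Ext^*_\bH(X_a,X_b)=[Q_a:P_b]$. The matrices
\begin{equation}\label{e:inverse}
\Big(\sum_i\dim\Ext^i_\bH(X_a,X_b)(-t)^i\Big)_{a,b},\qquad
\Big(\sum_i\dim\Hom^i(P_a,P_b)\,t^i\Big)_{a,b}
\end{equation}
are inverse to each other.
\end{theorem}

\begin{proof}
Let $J$ be the radical of $B$. By Proposition \ref{p:proj},
\[
\Ext^*_B(B/J,B/J)=\CA.
\]
Lift the isomorphisms $FP_a\cong P_a$ to isomorphisms $FQ_a\cong Q_a$. They define an automorphism $\varphi$ of $B$ which fixes the idempotents $1_a$, and $F$ corresponds to transport of structure along $\varphi$. The bar resolution exhibits $\CA_i$ as a subquotient of the dual of $J^{\otimes i}$, and $F$ acts there by the contragredient of $\varphi$.

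In particular, $\CA_1$ is dual to $J/J^2$. By Lemma \ref{l:pure}, the eigenvalues of $\varphi$ on $J/J^2$ have absolute value $q^{-1/2}$. Hence those on $J^k/J^{k+1}$ have absolute value $q^{-k/2}$. Let $B_k$ be the sum of the generalized eigenspaces of $\varphi$ for the eigenvalues of absolute value $q^{-k/2}$. Then $B=\bigoplus_{k\ge0}B_k$ is a grading, and $B_0\cong B/J$.

On the part of $\Ext^i_B(B_0,B_0)$ which is dual to elements of degree $k$ in $J^{\otimes i}$, the eigenvalues of $F$ have absolute value $q^{k/2}$. By Lemma \ref{l:pure}, this part is zero unless $k=i$. So $B$ is Koszul. By \cite[Theorem 1.2.5]{BGS}, its Yoneda algebra $\CA$ is Koszul too, and $\Ext^*_\CA(\CA_0,\CA_0)\cong B$. Together with (\ref{e:extA}), this gives the isomorphism in the theorem.

It takes $\Ext^*_\bH(X_a,X_b)$ to $1_bB1_a=\Hom(Q_b,Q_a)$, which has dimension $[Q_a:P_b]$. The last claim is the graded Euler characteristic of the linear projective resolution of $\CA_01_a$.
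\end{proof}

\begin{remark}
If $e$ is not distinguished, $\CA$ is not even generated by $\CA_0$ and $\CA_1$. Indeed, restriction to $\CO$ kills $\CA_1$ by parity. It does not kill $H^{>0}(BH)$, because $Z_G(e,h,f)$ then contains a nontrivial torus.
\end{remark}

\subsection{Nonzero cohomology}
We can now prove the main result.

\begin{theorem}\label{t:main}
Assume that $e$ is distinguished, and let $a,b\in\CI$.
\begin{enumerate}
\item[(a)] $\Ext^i_\bH(X_a,X_b)=0$ unless $i\equiv d_a+d_b\pmod 2$.
\item[(b)] $\dim\Ext^*_\bH(\delta_\phi,X_a)=n_a(\phi)$ for every $\phi\in\widehat A$, and
\[
\dim\Ext^*_\bH(X_a,X_b)=\sum_{\phi\in\widehat A}n_a(\phi)\,n_b(\phi).
\]
\item[(c)] $n_a(\phi)\neq0$ for at least one $\phi$. The module $X_a$ is elliptic, it has nonzero Dirac cohomology, and
\[
I(X_a)=(-1)^{n-d_a}\sum_{\phi\in\widehat A}n_a(\phi)\,I(\delta_\phi).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
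(a) The Koszul algebra $B$ is generated by $B_1$ over $B_0$. The space $1_bB_11_a$ is dual to $\Hom^1(P_a,P_b)$, which is zero unless $d_a+d_b$ is odd. So $1_bB_i1_a=0$ unless $i\equiv d_a+d_b$.

(b) By adjunction, $\Hom(j_!\CE_\phi[n],P)$ is the multiplicity space of $\CE_\phi[n]$ in $P|_\CO$. This is exact in $P$, so $j_!\CE_\phi[n]=Q_\phi$. The first formula now follows from Theorem \ref{t:koszul}. In particular, $n_a(\phi)=0$ unless $a$ and $\phi$ have the same cuspidal datum, so we may fix $\bc$ from now on. By (a),
\begin{equation}\label{e:EPdelta}
\EP(\delta_\phi,X_a)=(-1)^{n-d_a}n_a(\phi).
\end{equation}
Taking $a\in\widehat A$, we see that the $\delta_\phi$ are orthonormal for $\EP$.

By the Langlands classification \cite{E}, $X_a$ is an integer combination of standard modules with the same central character. Each of them is either properly induced or one of the $\delta_\phi$. So on the elliptic elements of $W$, the character of $X_a$ is a combination of the characters of the $\delta_\phi$. By (\ref{e:EP}) and (\ref{e:EPdelta}),
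\begin{equation}\label{e:ellchar}
\tr(w,X_a)=(-1)^{n-d_a}\sum_\phi n_a(\phi)\tr(w,\delta_\phi),\qquad w\text{ elliptic}.
\end{equation}
Therefore $\EP(X_a,X_b)=(-1)^{d_a+d_b}\sum_\phi n_a(\phi)n_b(\phi)$. By (a), the left side equals $(-1)^{d_a+d_b}\dim\Ext^*_\bH(X_a,X_b)$.

(c) For $b=a$ we obtain
\[
\EP(X_a,X_a)=\sum_\phi n_a(\phi)^2=\dim\Ext^*_\bH(X_a,X_a)\geq1.
\]
The remaining claims follow from (\ref{e:ellchar}) and Theorem \ref{t:index}.
\end{proof}

\begin{corollary}
At the central character of a discrete series, irreducible modules have no nontrivial self-extensions, and no properly induced module is irreducible.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{t:main}(a) with $a=b$ and $i=1$. The second follows from Theorem \ref{t:main}(c).
\end{proof}

\begin{example}
Let $\bH$ be of type $G_2$ with equal parameters, and let $e$ be subregular. There are two discrete series, $\delta_1$ and $\delta_2$, of dimensions $3$ and $1$. The standard module for the orbit of codimension one has composition factors $\delta_1$, $\delta_2$ and a two dimensional module $Y$. By (\ref{e:ellchar}), both multiplicities $n_a(\phi)$ for $Y$ are $1$. So $\Ext^*_\bH(Y,Y)$ has dimension $2$. It lies in degrees $0$ and $2$.
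\end{example}

\subsection{Unitary modules}
By Theorem \ref{t:main}, every irreducible unitary module with the central character of a discrete series has nonzero Dirac cohomology. This also bounds the unitary dual nearby.

\begin{corollary}
Let $W\nu$ be the central character of a discrete series of $\bH$. There is a Zariski open neighborhood of $W\nu$ in $V^\vee_\bC/W$ in which the central character $W\nu'$ of every irreducible unitary module satisfies $\langle\nu',\nu'\rangle\le\langle\nu,\nu\rangle$.
\end{corollary}

\begin{proof}
Consider the $W$-types $\sigma$ such that $\sigma\otimes S$ contains some $\wti\sigma$ with $c(\wti\sigma)=\langle\nu,\nu\rangle$. Let $z\in\bC[W]$ be the sum of their central idempotents. By Theorems \ref{t:dirac} and \ref{t:main}, $z$ acts nontrivially on every irreducible module with central character $W\nu$.

The algebra $\bH/\bH z\bH$ is finite over $S(V_\bC)^W$. So its support is closed, and it does not contain $W\nu$. On an irreducible module with central character outside the support, $z$ acts nontrivially. If the module is unitary, Theorem \ref{t:dirac} gives the inequality.
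\end{proof}

\begin{remark}
In contrast with the result of \cite{BC} for type $A$, it is not enough in general that the centralizer of $(e,h,f)$ in $\fg$ be toral. Take $G=Sp(8)$, $L=GL(1)\times Sp(6)$ and $\mathcal C$ of Jordan type $(4,2)$. Then $\bH$ has rank one, and its principal series is reducible only at $\nu=\pm\frac52$. At $\nu=\frac12$ it is irreducible and unitary, and $D$ is invertible. Its infinitesimal character is $\frac12h$ for the orbit $(4,2,2)$, and the centralizer of this triple is toral.
\end{remark}

\subsection{Representations of $p$-adic groups}
Let $\CG$ be the group of rational points of a connected semisimple group over a $p$-adic field of characteristic zero, and fix a cuspidal support. By \cite{So1}, the representations of finite length with this cuspidal support are equivalent to the finite dimensional modules, with a fixed generalized central character, over a twisted crossed product
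\[
\bH'\rtimes\bC[\Gamma,\natural].
\]
Here $\bH'$ is a graded Hecke algebra with positive parameters, and $\Gamma$ is a finite group of automorphisms of its based root system. If one of the representations is square integrable, then the root system of $\bH'$ has full rank, and the corresponding module restricts to a sum of discrete series of $\bH'$.

We call the cuspidal support \emph{geometric} if $\bH'$ is one of the algebras $\bH_\bc$, after rescaling the parameters on each irreducible component. This holds for unipotent representations by \cite{L5}. It would follow in general from Lusztig's conjecture on the parameters of Hecke algebras, which is established in \cite{So2} for classical groups and for most other simple groups.

\begin{corollary}\label{c:padic}
Let $\pi$ be an irreducible representation of $\CG$ with the cuspidal support of a square integrable representation, and assume that this support is geometric. Then $\Ext^i_\CG(\pi,\pi)=0$ for odd $i$, and the character of $\pi$ does not vanish identically on the regular elliptic set.
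\end{corollary}

\begin{proof}
On both sides of the equivalence, we are dealing with modules over algebras which are finite over a noetherian center. By the Artin--Rees lemma, extensions can be computed in the subcategories of modules of finite length. Let $X$ be the module corresponding to $\pi$. Since $\Gamma$ is finite, $\Ext^i_\CG(\pi,\pi)$ is a direct summand of $\Ext^i_{\bH'}(X,X)$.

By Clifford theory, $X|_{\bH'}$ is a sum of $\Gamma$-conjugate irreducible modules. Each has the central character of a discrete series, so each is of the form $X_a$ for some distinguished orbit. By (\ref{e:EPdelta}) and Theorem \ref{t:main}(c), the number $\sum_\delta\EP(\delta,X_a)$, summed over all discrete series of $\bH'$, is nonzero and has sign $(-1)^{n-d_a}$. As $\Gamma$ permutes the discrete series, this sign is the same for all summands. Theorem \ref{t:main}(a) shows that $\Ext^i_{\bH'}(X,X)=0$ for odd $i$.

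Hence the Euler--Poincar\'e pairing of $\pi$ with itself is positive. By \cite[\S III.4]{SS}, it equals the squared norm of the character of $\pi$ on the regular elliptic set.
\end{proof}

\section{Arthur packets}\label{sec:4}

In this section we determine how the members of an Arthur packet are related to the discrete series. Until section \ref{s:index}, $e$ need not be distinguished.

\subsection{Microlocal packets}
An Arthur parameter $\psi$ with infinitesimal character $\frac12h$ is a pair of commuting Lie triples $(e_i,h_i,f_i)$, $i=1,2$, whose sum is $(e,h,f)$. Let $Z_\psi\subset Z_G(e,h,f)$ be their common centralizer, with component group $A_\psi$. Set $C=H\cdot e_1\subset N$. The following lemma is known; see \cite{CFMMX}.

\begin{lemma}\label{l:open}
The $H$-orbit of $(e_1,f_2)$ is open in the conormal bundle $T^*_CN$, and the scheme $\mu^{-1}(0)$ is smooth at $(e_1,f_2)$.
\end{lemma}

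\begin{proof}
The conormal space at $e_1$ is $\fg_{-1}^{e_1}$. The weights of $h_1$ on it are $\ge0$, so those of $h_2$ are $\le-2$. The second triple acts on $\fg^{e_1}$, and therefore $[\fg_0^{e_1},f_2]=\fg^{e_1}_{-1}$. This proves the first claim. The kernel of $d\mu$ at $(e_1,f_2)$ is the symplectic orthogonal of the tangent space to the orbit. So it has dimension $n$, which proves the second.
\end{proof}

Let $\Sigma=e_1+N^{f_1}$ be the transverse slice to $C$, and let $\lambda$ be the function on $\Sigma$ given by pairing with $f_2$. Both are preserved by $Z_\psi$. Let $\Delta\subset\Sigma$ be a small closed ball around $e_1$, and set $\Delta_\eta=\Delta\cap\lambda^{-1}(\eta)$, for $\eta\neq0$ sufficiently small.

By Lemma \ref{l:open}, $f_2$ is a generic conormal vector. So for $P\in\Perv_H(N)$, the relative cohomology $H^*(\Delta,\Delta_\eta;P)$ is concentrated in degree $-\dim C$ (\cite{GM}). We denote it by $\Phi_\psi(P)$. The functor $\Phi_\psi$ is exact and takes values in representations of $A_\psi$. The dimension of $\Phi_\psi(P)$ is the multiplicity of $T^*_CN$ in the characteristic cycle of $P$.

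\begin{definition}[\cite{V}, \cite{CFMMX}]
Set $\rho_\psi(a)=\Phi_\psi(P_a)$. The Arthur packet of $\psi$ is $\Pi_\psi=\{X_a:\rho_\psi(a)\neq0\}$. We also set $M_\psi=\bigoplus_aX_a\otimes\rho_\psi(a)$.
\end{definition}

For the exceptional groups, these packets are computed in \cite{CO}.

\subsection{The open orbit}
The multiplicity one statement below is of the kind introduced in \cite{SKKO}. Like Lemma \ref{l:open}, it holds for every reductive Lie algebra.

\begin{lemma}\label{l:one}
$\dim\Phi_\psi(j_!\bC_\CO[n])=1$.
\end{lemma}

\begin{proof}
This is a statement about a characteristic cycle, so we may assume that $\fg$ is semisimple and use the Killing form $\kappa$. Choose bases of the $\fg_k$, and define a polynomial on $N$ by
\[
p(x)=\prod_{k>0}\det\big((\ad x)^{2k}:\fg_{-k}\to\fg_k\big)^{2k}.
\]
It is a semi-invariant of $H$, and the differential of its character is
\[
\xi\mapsto\sum_{k>0}4k\tr(\ad\xi,\fg_k)=\kappa(h,\xi).
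\]
We have $p(e)\neq0$, and $p(x)\ne0$ implies $[\fg_0,x]=N$. So $\CO=\{p\neq0\}$. For $x\in\CO$, let $y_x\in\fg_{-1}$ be the value of $d\log p$ at $x$. Semi-invariance gives $[x,y_x]=h$. This equation determines $y_x$, since $\ad x$ is injective on $\fg_{-1}$.

Let $\mathcal Z\subset T^*N\times\bC$ be the closure of $\{(x,sy_x,s):x\in\CO,\ s\neq0\}$. By \cite[Theorem 3.2]{Gi} and Verdier duality, the characteristic cycle of $j_!\bC_\CO[n]$ is the cycle of the scheme theoretic fiber $\mathcal Z_0$ over $s=0$.

The equation $[x,y]=sh$ holds on $\mathcal Z$, so $\mathcal Z_0$ is a subscheme of $\mu^{-1}(0)$. By Lemma \ref{l:open}, the multiplicity of $T_C^*N$ in it is at most $1$. On the other hand, for $x=e_1+se_2$ we have $y_x=f_1+s^{-1}f_2$. So $\mathcal Z$ contains the curve
\[
s\mapsto(e_1+se_2,\ sf_1+f_2,\ s),
\]
and $(e_1,f_2)\in\mathcal Z_0$. Now $\mathcal Z_0$ has pure dimension $n$, and the closure of $T^*_CN$ is the only component of $\mu^{-1}(0)$ through this point. Hence the multiplicity is $1$.
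\end{proof}

As a representation of $Z_\psi$, the space $N^{f_1}$ is a sum of multiplicity spaces of irreducible $sl(2)\times sl(2)$-modules in $\fg$. Each of them is self-dual. So
\[
\epsilon_\psi(t)=\det(t,N^{f_1})
\]
defines a character of $A_\psi$ with values $\pm1$.

\begin{theorem}\label{t:arthur}
For every Arthur parameter $\psi$ and every $\phi\in\widehat A$,
\[
\sum_{a\in\CI}n_a(\phi)\,\rho_\psi(a)=\phi|_{A_\psi}\otimes\epsilon_\psi
\]
as representations of $A_\psi$.
\end{theorem}

\begin{proof}
By exactness, the left side is $\Phi_\psi(j_!\CE_\phi[n])=H^m(\Delta,\Delta_\eta;j_!\CE_\phi)$, where $m=\dim\Sigma$. Every component of the reductive group $Z_\psi$ contains an element $t$ of finite order, so it suffices to compute the trace of such a $t$. Choose $\Delta$ to be $t$-stable, and set $m_t=\dim\Sigma^t$.

Both triples lie in the reductive Lie algebra $\fg^t$, and $\Sigma^t$ is the slice attached to $\psi$ in $N^t$. Every $x\in\CO\cap N^t$ satisfies $[\fg_0^t,x]=N^t$. So $\CO\cap N^t$ is the open orbit for $\fg^t$. It is connected, and the trace of $t$ on the stalks of $\CE_\phi$ along it is $\tr\phi(t)$.

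Apply the Hopf trace formula to a $t$-equivariant triangulation of $(\Delta,\Delta_\eta)$ adapted to $\CO$. This gives
\[
(-1)^m\tr\big(t,\Phi_\psi(j_!\CE_\phi[n])\big)=\tr\phi(t)\cdot\chi(\Delta^t,\Delta_\eta^t;j_!\bC_\CO).
\]
By Lemma \ref{l:one} for $\fg^t$, the Euler characteristic on the right is $(-1)^{m_t}$. Since $N^{f_1}$ is self-dual, the eigenvalues of $t$ on it other than $\pm1$ come in inverse pairs. Hence $(-1)^{m-m_t}=\epsilon_\psi(t)$.
\end{proof}

\subsection{The Dirac index of a packet}\label{s:index}
Theorem \ref{t:arthur} says nothing about a member $X_a$ for which all the $n_a(\phi)$ vanish. When $e$ is distinguished, there are no such members, by Theorem \ref{t:main}(c).

\begin{corollary}\label{c:packets}
Assume that $e$ is distinguished, and let $\psi,\psi'$ be Arthur parameters with infinitesimal character $\frac12h$. For a cuspidal datum $\bc$, set $\widehat A_\bc=\widehat A\cap\CI_\bc$.
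\begin{enumerate}
\item[(a)] Every member of $\Pi_\psi$ has nonzero Dirac cohomology, and
\[
\sum_{a\in\CI_\bc}(-1)^{n-d_a}I(X_a)\boxtimes\rho_\psi(a)=\sum_{\phi\in\widehat A_\bc}I(\delta_\phi)\boxtimes(\phi|_{A_\psi}\otimes\epsilon_\psi).
\]
\item[(b)] $\Ext^*_\bH(\delta_\phi,M_\psi)\cong\phi|_{A_\psi}\otimes\epsilon_\psi$, and $\dim\Ext^*_\bH(M_\psi,M_{\psi'})=|A|$. In particular, $\sum_a(\dim\rho_\psi(a))^2\le|A|$.
\item[(c)] Suppose that every $\phi\in\widehat A_\bc$ is one dimensional. Then $\dim\rho_\psi(a)=1$ for every member $X_a$ of $\Pi_\psi$ with $a\in\CI_\bc$, and the sets $\{\phi:n_a(\phi)\ne0\}$ attached to these members partition $\widehat A_\bc$.
\item[(d)] If $A_\psi=A$, then $X_a\mapsto\rho_\psi(a)$ is a bijection from $\Pi_\psi$ onto $\widehat A$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) and the first formula in (b) are obtained by substituting Theorem \ref{t:main} into Theorem \ref{t:arthur}. The same two theorems give
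\[
\dim\Ext^*_\bH(M_\psi,M_{\psi'})=\sum_{\phi\in\widehat A}(\dim\phi)^2=|A|.
\]
The inequality in (b) is the case $\psi'=\psi$, restricted to degree zero.

In (c) and (d), the right side of Theorem \ref{t:arthur} is irreducible. So for each $\phi$ there is exactly one member $X_a$ with $n_a(\phi)\neq0$, and it has $\rho_\psi(a)=\phi|_{A_\psi}\otimes\epsilon_\psi$. By Theorem \ref{t:main}(c), every member is obtained from some $\phi$. In (d), this $\phi$ is determined by $\rho_\psi(a)$.
\end{proof}

For classical groups, these are the parameters with discrete diagonal restriction, whose endoscopic packets were constructed explicitly by M{\oe}glin \cite{M}. The partition in (c) is the analogue of the partition of a real discrete series $L$-packet defined by an Adams--Johnson packet.

\end{document}
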